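\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\def\ii{\mathrm{i}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ep{\epsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\pf{\noindent\emph{Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Merging of cuts and the Painlev\'e~II hierarchy\\ in the Hermitian matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the double scaling limit of a Hermitian matrix model at a merging of cuts of any order $m$ is governed by the Hastings--McLeod solution of the $m$-th Painlev\'e~II equation. For real analytic potentials, even or not, we give a necessary and sufficient condition for the recurrence coefficients to stay within $O(N^{-1/(2m+1)})$ of constants, and we compute the term of this order whenever the condition holds. In the absence of other singular points we obtain a complete asymptotic expansion, which for even potentials is a symmetric solution in the sense of \'Alvarez, Mart\'{\i}nez Alonso and Medina. The limit of the correlation kernel is established for all H\"older continuous potentials, with no hypothesis on the spectrum away from the merging point.
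\end{abstract}

\section{Introduction}

When two intervals of the spectrum of a large random matrix meet, the eigenvalue density vanishes at the junction and the usual large $N$ expansion gives way to a double scaling limit. The order of the zero is expected to select one equation of the Painlev\'e~II hierarchy. This equation should govern both the recurrence coefficients of the associated orthogonal polynomials and the local statistics of the eigenvalues. In this paper we treat zeros of every order. We determine exactly when the first prediction is true, and we show that the second one is always true.

We consider $n$ eigenvalues with joint density proportional to
\begin{equation}
\prod_{i<j}(y_i-y_j)^2\prod_j w(y_j),\qquad w=e^{-NV},
\end{equation}
where $V$ is locally H\"older continuous and $V(y)/\log|y|\to\infty$ as $|y|\to\infty$. The monic orthogonal polynomials for $w$ satisfy
\begin{equation}
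yP_n=P_{n+1}+s_{n,N}P_n+r_{n,N}P_{n-1},
\end{equation}
and in terms of the orthonormal polynomials $p_j$ the correlation kernel is
\begin{equation}
K_{n,N}(y,y')=\sqrt{w(y)w(y')}\sum_{j<n}p_j(y)p_j(y').
\end{equation}
Suppose that for $n/N=T_c$ the limiting density has an interior zero of order $2m$. The double scaling limit is
\begin{equation}\label{dsl}
N\to\infty,\qquad T=\frac nN=T_c+\ep^{2m}x,\qquad \ep=N^{-1/(2m+1)},\qquad x\ \text{bounded}.
\end{equation}
For even polynomial potentials, \'Alvarez, Mart\'{\i}nez Alonso and Medina \cite[theorem~3]{AMM} considered formal solutions of the string equation of the symmetric form
\begin{equation}\label{ansatz}
r_{n,N}\sim r_c+\sum_{j\ge1}\mathfrak a_j(x)\big((-1)^{n+1}\ep\big)^j ,
\end{equation}
and showed that $\mathfrak a_1$ must satisfy the $m$-th Painlev\'e~II equation, with explicit coefficients. An earlier formal derivation of the hierarchy, which includes nonsymmetric models, is due to Bleher and Eynard \cite{BE}. These calculations do not decide whether the true recurrence coefficients have such an expansion.

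To our knowledge, the rigorous results on the recurrence coefficients concern $m=1$ only. Bleher and Its \cite{BI} treated the quartic model. Claeys and Kuijlaars \cite{CK} obtained the kernel, and Claeys, Kuijlaars and Vanlessen \cite{CKV} the first correction to the recurrence coefficients, for real analytic potentials with no other singular point. Shcherbina \cite{Sh} replaced analyticity by six derivatives, for even potentials with one interval and no other singular point. For higher orders, Atkin \cite{At} obtained limiting kernels when $V'$ is rational and the zeros of the spectral curve approach each singular point at the critical rate of that point. The solutions of the hierarchy that we need were constructed by Cafasso, Claeys and Girotti \cite{CCG}. Related results on unitary matrix integrals and on singular edges are in \cite{BBW} and \cite{DDL}.

We prove three theorems, each for all $m\ge1$. Theorem~\ref{t1} applies to every real analytic $V$. It characterizes the models whose recurrence coefficients are constant up to $O(\ep)$ in the limit \eqref{dsl}, and shows that for all of them the term of order $\ep$ is a sum of oscillations with Hastings--McLeod amplitudes. Other singular points, interior or at the edges, may be present, and they need not be in their own critical windows. Theorem~\ref{t2} gives the expansion to all orders when the merging points of order $m$ are the only singular points. In particular it proves \eqref{ansatz}, including the symmetry that was an assumption in \cite{AMM}. Theorem~\ref{t3} gives the limit of the kernel under the sole hypothesis that the density is asymptotic to a multiple of $(y-y_*)^{2m}$. We have not found these statements in the literature even for $m=1$.

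Theorem~\ref{t2} uses the steepest descent method of \cite{DKMVZ}, with the signed measures and the $z$-dependent Painlev\'e variable of \cite{CK} and a parity argument modelled on \cite{KT}. The other two theorems require no parametrix at the remaining singular points. For theorem~\ref{t1} we control those points by the positivity of the resolvent of the Lax operator, through trace formulas in the spirit of \cite{GS}. For theorem~\ref{t3} we work with the reproducing property of the kernel, as Lubinsky did in the bulk \cite{Lu}, and identify the limiting space with the kernel of a Toeplitz operator (see \cite{MP} for such spaces).

Section~2 contains the definitions and some a priori bounds. Section~3 describes the Painlev\'e~II hierarchy and its kernel. Sections~4, 5 and~6 are devoted to the three theorems in turn, and section~5 also contains the comparison with \cite{AMM} and some examples. We close with a few open questions.

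\section{Critical models}

Throughout, $N$ is large and $c,C$ are positive constants that may depend on $V$ and on a bound for $|x|$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. We put $k=n-NT_c=x/\ep$.

\subsection{Equilibrium measures}

Let $\mu_T$ be the positive measure of mass $T$ that minimizes $-\iint\log|y-y'|\,d\mu\,d\mu+\int V d\mu$, and let $J_T$ be its compact support. We use two standard facts. First, there is a real constant $\ell_T$ such that the real part $U_T$ of
\[
g_T(z)=\int\log(z-y)\,d\mu_T(y)+\ell_T
\]
is continuous on $\C$ and satisfies $U_T\le V/2$ on $\R$, with equality on $J_T$ \cite[chapter~I]{ST}. Second, $\mu_T$ increases with $T$ \cite{BR}. At $T=T_c$ we write simply $\mu,J,U$, and we call $J^*=\{y\in\R:U(y)=V(y)/2\}$ the \emph{contact set}.

By the maximum principle, $U_T$ dominates every subharmonic function that is at most $V/2$ on $J_T$ and at most $T\log|z|+O(1)$ at infinity. Hence $U_T(z)$ is increasing and concave in $T$. The quotients
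\[
u_T=\frac{U_T-U}{T-T_c}\ge0
\]
therefore have monotone limits $G^\pm$ as $T\to T_c\pm0$. These limits are harmonic off $\R$, and
\begin{equation}\label{tangent}
U_T\le U+(T-T_c)G^\pm .
\end{equation}
Up to a constant, $u_T$ is the logarithmic potential of a probability measure on $J\cup J_T$, and it vanishes on $J\cap J_T$. If $G_E$ denotes the Green function of $\C\setminus E$ with pole at infinity, it follows that
\begin{equation}\label{sandwich}
G_I\le u_T\le G_E\qquad\text{whenever }E\subset J\cap J_T,\quad J\cup J_T\subset I,
\end{equation}
for finite unions of compact intervals $E$ and $I$.

\subsection{Merging points}

\begin{defi}\label{d1}
A point $y_*$ is a merging point of order $m\ge1$ if near $y_*$ the measure $\mu$ has a density $\rho$ such that, for some $\gamma>0$,
\[
\pi\rho(y)=\gamma\,\big(2\gamma(y-y_*)\big)^{2m}(1+o(1)),\qquad y\to y_* .
\]
\end{defi}

Suppose now that $V$ is real analytic. Then \cite{DKM} the function
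\begin{equation}\label{Q}
Q_T=\Big(\frac{V'}2-g_T'\Big)^2=\frac{V'(z)^2}4-\int\frac{V'(z)-V'(y)}{z-y}\,d\mu_T(y)
\end{equation}
is analytic in a fixed neighbourhood of $\R$, and $\mu_T$ has the density $\rho_T=\pi^{-1}\max(-Q_T,0)^{1/2}$. In particular $J$ is a finite union of intervals and $J^*\setminus J$ is finite. Moreover
\begin{equation}\label{GJ}
G^+=G^-=G_J\qquad\text{off }\R .
\end{equation}
Indeed, as $T\downarrow T_c$ we may use \eqref{sandwich} with $E=J$ and with $I$ shrinking to $J^*$. As $T\uparrow T_c$ we have $Q_T\to Q_{T_c}$, so we may use it with $I=J$ and with $E$ exhausting $\{\rho>0\}$.

If $J=[a,b]$, there is a real analytic function $h$ such that
\[
V'-2g_{T_c}'=h(z)\sqrt{(z-a)(z-b)},\qquad \rho(y)=\frac{h(y)}{2\pi}\sqrt{(b-y)(y-a)} .
\]
The zeros of $h$ on $[a,b]$ have even order, because $\rho\ge0$ and $V\ge2U$.

\begin{defi}
A real analytic model is admissible of order $m$ if $J^*$ is an interval $[a,b]$ (so that $J=J^*$), the zeros of $h$ in $(a,b)$ have order at most $2m$, and $h$ vanishes to order at most $2m-2$ at $a$ and at $b$.
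\end{defi}

For such a model we write $J=[s_c-2\sqrt{r_c},s_c+2\sqrt{r_c}]$. We denote the merging points of order exactly $m$ by $y_l=s_c+2\sqrt{r_c}\cos\theta_l$, with $0<\theta_l<\pi$ and $l=1,\dots,L$, and their constants by $\gamma_l$. We also put
\begin{equation}\label{param}
t_l=\frac{x}{2\gamma_l\sqrt{r_c}\,\sin\theta_l},\qquad \phi_l=2\pi N\mu([y_l,\infty))+2k\theta_l .
\end{equation}

\subsection{Bounds for weighted polynomials}

The next proposition does not require analyticity. Its proof uses standard techniques of weighted approximation \cite{To}. Let $\|\cdot\|$ be the norm of $L^2(w\,dy)$ and let
\[
\hat p_n(z)=\int\frac{p_n(y)w(y)}{z-y}\,dy .
\]
By orthogonality,
\begin{equation}\label{cauchy}
p(z)\hat p_n(z)=\int\frac{p(y)p_n(y)w(y)}{z-y}\,dy\qquad\text{if }\deg p\le n .
\end{equation}

\begin{prop}\label{p1}
Let $T=n/N$ be close to $T_c$.

(a) If $\deg p\le n$, then $|p|\le N^C\|p\|\,e^{NU_T}$ on $\C$.

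(b) There is a polynomial $B$ of degree $n$ with real zeros such that $|B|\le N^Ce^{NU_T}$ on $\C$, and $|B|\ge N^{-C}e^{NU_T}$ at distance at least $N^{-2}$ from its zeros.

(c) If $|\im z|\ge N^{-2}$, then $|\hat p_n(z)|\le N^Ce^{-NU_T(z)}$.
\end{prop}

\pf Let $\alpha\in(0,1)$ be a H\"older exponent of $V$ on a large interval, and let $y_0\in J_T$. We have
\begin{equation}\label{holder}
U_T(z)\le U_T(y_0)+C|z-y_0|^\alpha,\qquad |z-y_0|\le1 .
\end{equation}
For real $z$ this follows from $U_T\le V/2$. It extends to each half-disc by comparison with $\re(\mp\ii(z-y_0))^\alpha$. By Jensen's formula, an interval of length $\delta$ then has $\mu_T$-measure $O(\delta^\alpha)$.

(a) Let the maximum $M$ of $|p|\sqrt w$ on $J_T$ be attained at $y_0$. The domination property gives $|p|\le Me^{NU_T}$. By \eqref{holder}, $|p|\le C|p(y_0)|$ on the disc $|z-y_0|\le N^{-1/\alpha}$. By Cauchy's estimate, $|p|\sqrt w\ge cM$ on an interval of length $cN^{-1/\alpha}$. Thus $M\le N^C\|p\|$.

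(b) Divide $N\mu_T$ into $n$ consecutive pieces of unit mass, choose a point $b_j$ in each, and put $B=e^{N\ell_T}\prod(z-b_j)$. The distribution functions of $\sum\delta_{b_j}$ and $N\mu_T$ differ by at most $1$. Let $\delta=N^{-2/\alpha}$. On a fixed interval the function $y\mapsto\log\max(|z-y|,\delta)$ has variation $O(\log N)$, uniformly in $z$. Its integrals against the two measures therefore differ by $O(\log N)$. Removing the cutoff $\delta$ changes the integral against $N\mu_T$ by $O(N\delta^\alpha)=O(1)$. It can only decrease the other integral, and it leaves that integral unchanged when all $|z-b_j|\ge N^{-2}$.

(c) Use \eqref{cauchy} with $p=B$, and note that $\|B\|^2\le N^C\int e^{-N(V-2U_T)}dy=O(N^C)$. \qed

\section{The Painlev\'e~II hierarchy}

\subsection{The Hastings--McLeod solutions}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let
\[
\Theta(\zeta;t)=\frac{(2\zeta)^{2m+1}}{4m+2}+t\zeta .
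\]
Let $\Gamma$ consist of the rays $\arg\zeta=\pi/(4m+2)$ and $\arg\zeta=\pi-\pi/(4m+2)$. We look for an entire $2\times2$ matrix $\Psi^0(\zeta;t)$ such that the function
\[
\Psi=\Psi^0\begin{pmatrix}1&0\\1&1\end{pmatrix}\ \text{above }\Gamma,\qquad
\Psi=\Psi^0\begin{pmatrix}1&1\\0&1\end{pmatrix}\ \text{below }\overline\Gamma,\qquad
\Psi=\Psi^0\ \text{elsewhere}
\]
satisfies
\begin{equation}\label{Psias}
\hat\Psi:=\Psi e^{\ii\Theta\sigma_3}\sim\mathbf 1+\sum_{j\ge1}\Psi_j(t)\zeta^{-j},\qquad\zeta\to\infty .
\end{equation}
It is proved in \cite[theorem~1.1 and section~2]{CCG} that this Riemann--Hilbert problem has a unique solution for every real $t$, and that
\[
q(t)=2\ii\,(\Psi_1)_{12}
\]
decays superexponentially as $t\to+\infty$ and satisfies $q^{2m}\sim|t|/\binom{2m}m$ as $t\to-\infty$. We call $q$ the Hastings--McLeod solution of order $m$.

The jumps of $\hat\Psi$ are analytic in $t$ and tend to $\mathbf1$ superexponentially. Hence the solution extends analytically to a complex neighbourhood of the real $t$ axis, and there \eqref{Psias} holds locally uniformly in $t$. By uniqueness, $\det\Psi=1$ and
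\begin{equation}\label{sym}
\Psi(\zeta;t)=\sigma_1\Psi(-\zeta;t)\sigma_1=\sigma_1\overline{\Psi(\bar\zeta;\bar t)}\sigma_1 .
\end{equation}
In particular $q$ is real, $\Psi_1$ is traceless and $(\Psi_1)_{21}=-q/(2\ii)$.

We recall how the hierarchy arises, in a form adapted to \cite{AMM}. By Liouville's theorem $\partial_t\Psi=(-\ii\zeta\sigma_3+q\sigma_1)\Psi$. As a formal series, the matrix $\hat\Psi\sigma_3\hat\Psi^{-1}$ is therefore $\mathcal S\sigma_3+2\ii\mathcal R\sigma_1-\ii\zeta^{-1}\mathcal R'\sigma_2$, where
\[
\zeta\mathcal S'=2q\mathcal R',\qquad4\zeta^2\mathcal R=-\mathcal R''+2\zeta q\mathcal S,\qquad\mathcal S^2=1+4\mathcal R^2+\zeta^{-2}\mathcal R'^2 .
\]
By \eqref{sym} we may write $\mathcal R=\sum_{j\ge0}\mathcal R_j(2\zeta)^{-2j-1}$ and $\mathcal S=1+\sum_{j\ge0}\mathcal S_j(2\zeta)^{-2j-2}$. The coefficients are then the differential polynomials in $q$, without constant term, determined by
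\begin{equation}\label{rec}
\mathcal R_0=q,\qquad\mathcal S_j'=4q\mathcal R_j',\qquad\mathcal R_{j+1}=-\mathcal R_j''+q\mathcal S_j .
\end{equation}
Since $\partial_\zeta\Psi\,\Psi^{-1}$ is a polynomial, the series $((2\zeta)^{2m}+t)\mathcal R$ has no term in $\zeta^{-1}$. This is the $m$-th Painlev\'e~II equation
\begin{equation}\label{PII}
\mathcal R_m+tq=0 .
\end{equation}
For $m=1$ it reads $q''=2q^3+tq$.

\subsection{The Painlev\'e~II kernel}

Let $\psi^{(1)},\psi^{(2)}$ be the columns of $\Psi^0$ and let $\psi=\psi^{(1)}+\psi^{(2)}$. The kernel
\begin{equation}
\mathbb K_m(\xi,\xi';t)=\frac{\det\big(\psi(\xi'),\psi(\xi)\big)}{2\pi\ii\,(\xi-\xi')}
\end{equation}
is real by \eqref{sym}, and for $m=1$ it is the kernel of \cite{BI,CK}. Let $H^2_\pm\subset L^2(\R)$ be the Hardy spaces of the upper and lower half-planes. For a real function $\vartheta$ put
\[
\mathcal H(\vartheta)=\{f\in L^2(\R):\ e^{\ii\vartheta}f\in H^2_+,\ e^{-\ii\vartheta}f\in H^2_-\},
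\]
and let $\Pi(\vartheta)$ be the orthogonal projection onto this space. For linear $\vartheta$ with positive slope it is a Paley--Wiener space.

\begin{prop}\label{p2}
Let $t\in\R$ and $\Theta=\Theta(\cdot\,;t)$.

(a) The reproducing kernel of $\mathcal H(\Theta)$ is $\mathbb K_m$.

(b) There is $\delta_0>0$ with the following property. If real locally Lipschitz functions $\Theta_N$ converge locally uniformly to $\Theta$ and
\[
|\Theta_N'(\xi)-(2\xi)^{2m}|\le\delta_0(2\xi)^{2m}+C,
\]
then $\Pi(\Theta_N)\to\Pi(\Theta)$ strongly.
\end{prop}

\pf (a) By \eqref{Psias}, the vectors $\psi e^{\ii\Theta}$ and $\psi^{(2)}e^{-\ii\Theta}$ are bounded in the upper half-plane, while $\psi e^{-\ii\Theta}$ and $\psi^{(1)}e^{\ii\Theta}$ are bounded in the lower one. Hence $\mathbb K_m(\cdot,\xi')$ belongs to $\mathcal H(\Theta)$. It is not zero, since the components of $\psi$ are linearly independent. If $f\in\mathcal H(\Theta)$, then $f\psi^{(2)}\in H_+^2$ and $f\psi^{(1)}\in H^2_-$, so that
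\[
\mathrm{p.v.}\!\int\frac{f(\xi)\psi(\xi)}{\xi-\xi'}\,d\xi=\pi\ii\,f(\xi')\big(\psi^{(2)}-\psi^{(1)}\big)(\xi').
\]
As $\det\Psi^0=1$, this gives $\int f(\xi)\mathbb K_m(\xi,\xi')\,d\xi=f(\xi')$.

(b) For $v\in L^\infty$ and $F\in H_+^2$ let $\mathsf T_vF$ and $\mathsf H_vF$ be the projections of $vF$ onto $H^2_+$ and $H^2_-$. If $v=e^{2\ii\vartheta}$, then $e^{\ii\vartheta}\mathcal H(\vartheta)=\ker\mathsf T_v^*$. When $\|\mathsf H_v\|<1$, the projection of $H_+^2$ onto this kernel is
\[
1-\mathsf T_v(1-\mathsf H_v^*\mathsf H_v)^{-1}\mathsf T_v^* .
\]
Put $v_N=e^{2\ii\Theta_N}$ and $v=e^{2\ii\Theta}$. The operators $\mathsf T_{v_N}$, $\mathsf H_{v_N}$ and their adjoints converge strongly, so it suffices to prove that $\limsup\|\mathsf H_{v_N}\|<1$.

Let $0\le\chi\le1$ be a smooth function equal to $0$ on $[-R,R]$ and to $1$ off $[-2R,2R]$, with $|\chi'|\le 2/R$. With $b=(2\xi)^{2m}$, extend $\chi v_N$ to the upper half-plane by $\tilde v(\xi+\ii\tau)=\chi(\xi)v_N(\xi)e^{-2\tau b(\xi)}$. For $|\xi|\ge R$ we find
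\[
\int_0^\infty|2\bar\partial\tilde v|\,d\tau\le\frac{|\chi'|}{2b}+\frac{|\Theta_N'-b|}{b}+\frac{|b'|}{2b^2}\le\delta_0+CR^{-2m}.
\]
For rational $F\in H^1_+$, Stokes' formula and the $L^1$ bound for the maximal function $\sup_\tau|F(\xi+\ii\tau)|$ \cite{Ga} give $|\int\chi v_NF|\le C_0(\delta_0+CR^{-2m})\|F\|_1$, with an absolute constant $C_0$. Thus
\[
\|\mathsf H_{\chi v_N}\|\le C_0(\delta_0+CR^{-2m}).
\]
The same bound holds for $v$ with $\delta_0=0$. Since $(1-\chi)v_N\to(1-\chi)v$ uniformly, we obtain $\limsup\|\mathsf H_{v_N}-\mathsf H_v\|\le C_0\delta_0$. We also see that $\mathsf H_v$ is compact, being a norm limit of Hankel operators with continuous compactly supported symbols.

It remains to show that $\|\mathsf H_v\|<1$, which is Coburn's classical argument. Otherwise compactness gives $0\ne F\in H_+^2$ with $vF\in H_-^2$. Take $f=\mathbb K_m(\cdot,0)$. Then $F\,\overline{e^{-\ii\Theta}f}=vF\,\overline{e^{\ii\Theta}f}$ belongs to $H^1_+\cap H^1_-=\{0\}$, which is impossible because $f$ has isolated zeros. \qed

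\section{Recurrence coefficients at a merging of cuts}

In this section we write $s_{n,N}$ and $\log r_{n,N}$ as contour integrals of functions that continue analytically across the spectrum, except near the zeros of $\rho$. Each zero then contributes separately. We compute the contribution of the zeros of order $2m$, and we only need to estimate the others.

Until subsection~4.4 the model is admissible of order $m$. By an affine change of variable we take $J=[-2,2]$. We write $z=\lambda+\lambda^{-1}$ with $|\lambda|>1$, so that $\sqrt{z^2-4}=\lambda-\lambda^{-1}$ and $G_J=\log|\lambda|$. On the real axis we take boundary values from above.

\subsection{Comparison of equilibrium measures}

Let $Z$ be the set of zeros of $\rho$ on $J$, including $\pm2$, and put
\[
\nu=\frac1{4m},\qquad\eta=\ep^{1+\nu},\qquad\tau=\eta\,\ep^{1/4}.
\]
Surround each $y_l$ by a disc of radius $\ep^{5/8}$, and every other point of $Z$ by a disc of radius $\eta$. We call these the \emph{small discs}. Let $\Omega$ be the closed upper half-plane with the open small discs removed. Let $E$ be $J$ with the concentric open discs of half these radii removed. Finally put
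\[
I=[-2-\eta/2,\,2+\eta/2],\qquad g=Ng_T,\qquad g^0=Ng_{T_c}+k\log\lambda .
\]

\begin{prop}\label{p3}
(a) On $\R\setminus I$ we have $N(V-2U_T)\ge c\,\ep^{-1}\log(2+|y|)$. In particular $J_T\subset I$.

(b) We have $E\subset J_T$. If $\re z\in E$ and $0\le\im z\le2\tau$, then
\[
|e^{NV-2g}|\le\exp(-c\,\ep^{-1/4}\im z/\tau).
\]

(c) In the closed upper half-plane, at a fixed distance from $Z$, we have $g-g^0=O(\ep^\nu)$.
\end{prop}

\pf (a) By admissibility, $V-2U\ge c\,\eta^{2m-1/2}\log(2+|y|)$ off $I$. Since
\[
N\eta^{2m-1/2}=\ep^{-1-\nu/2}\gg|k|,
\]
the claim follows from \eqref{sandwich} with $E=J$ if $T>T_c$, and from $U_T\le U$ otherwise.

(b) Let $y\in E$ be at distance $d$ from $Z$. Near $y_l$ we have $\rho(y)\ge cd^{2m}$, and near the other points of $Z$ we have $\rho(y)\ge cd^{2m-3/2}$. Our choice of radii gives in both cases
\begin{equation}\label{radii}
\rho(y)\,d\ge c\,\ep^{2m-\nu/2},\qquad N\rho(y)\,\tau\ge c\,\ep^{-1/4}.
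\end{equation}
On the disc $|z-y|\le\delta=cd$, with $c$ small, $|Q_{T_c}|$ is comparable to $\rho(y)^2$. The monotonicity of $\mu_T$ gives $|g_T'-g_{T_c}'|\le|T-T_c|/|\im z|$. On the boundary of the disc, $|(z-y)^2-\delta^2|=2\delta|\im z|$. Applying the maximum principle to $((z-y)^2-\delta^2)^2(Q_T-Q_{T_c})$ and using \eqref{Q}, we get for $|z-y|\le\delta/2$
\[
\Big|\frac{Q_T}{Q_{T_c}}-1\Big|\le C\,\frac{|T-T_c|}{\rho(y)d}+C\Big(\frac{T-T_c}{\rho(y)d}\Big)^2=O(\ep^{\nu/2}).
\]
Hence $y\in J_T$. Moreover, the vertical derivative of $U_T-\re V/2$, which equals $\re\sqrt{-Q_T}$, is at least $c\rho(y)$ up to the height $2\tau\ll\delta$. Now use \eqref{radii}.

(c) By \eqref{sandwich}, $|\re(g-g^0)|=|k|\,|u_T-G_J|\le|k|(G_E-G_I)$. The function $G_E-G_I$ is bounded and harmonic off $I$, and equals $G_E$ on $I$.

On an inner gap of $E$ with centre $y_0$ and length $2\delta$ we have $G_E=O(\delta)$. This follows by comparison with the Green function $\frac12G_{[\delta^2,c^2]}((z-y_0)^2)$ of the set $\delta\le|y-y_0|\le c$. Seen from a fixed distance, the gap has harmonic measure $O(\delta)$. On the two end pieces of $I\setminus E$ we have $G_E=O(\sqrt\eta)$, and their harmonic measure is $O(\sqrt\eta)$. Therefore
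\[
\re(g-g^0)=O\big(|k|(\ep^{5/4}+\eta)\big)=O(\ep^\nu)
\]
at a fixed distance from $Z$. This function continues harmonically across $E$, where it vanishes, and across $\R\setminus I$. As $g-g^0$ is real at infinity, its imaginary part obeys the same bound. \qed

By propositions~\ref{p1}(a) and~\ref{p3}(a), the integral of $(1+|y|)|p|^2w$ over $\R\setminus I$ is negligible, uniformly for $\deg p\le n$ and $\|p\|=1$. If we replace $w$ by its restriction to $I$, the Gram matrix of $p_0,\dots,p_n$ changes negligibly, and hence so do $r_{n,N}$ and $s_{n,N}$. We make this replacement in the next two subsections. Proposition~\ref{p1} remains valid.

\subsection{Trace formulas}

Let $\Lambda=\{z:\re z\in E,\ 0\le\im z<\tau\}$. For $j=n-1,n$ define in the upper half-plane
\[
\hat A_j=\frac{\hat p_je^{g}}{\sqrt{2\pi}},\qquad
A_j=\begin{cases}\sqrt{2\pi}\,p_je^{-g}&\text{off }\Lambda,\\[2pt]
\sqrt{2\pi}\,p_je^{-g}-\ii\hat A_je^{NV-2g}&\text{on }\Lambda .\end{cases}
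\]
The Plemelj formula, equation \eqref{cauchy} and the recurrence relation give respectively
\begin{gather}
A_j=-\ii\,\overline{\hat A_j}\quad\text{on }E,\qquad\qquad
A_j\hat A_j=\int_I\frac{p_j^2w}{z-y}\,dy\quad\text{off }\Lambda,\label{AA}\\
A_n\hat A_{n-1}-A_{n-1}\hat A_n=r_{n,N}^{-1/2}.\label{wr}
\end{gather}
We put
\[
f_j=\log\big(A_j\hat A_j\sqrt{z^2-4}\big),\qquad
\beta_j=\log\big(\hat A_j\lambda^{j-n+1}(1-\lambda^{-2})^{1/2}\big),
\]
with the principal branch for $f_j$, and for $\beta_j$ the continuous branch that is real at infinity. We also put
\[
\alpha_j=f_j-\beta_j,\qquad\tilde f_j=\frac{\alpha_j-\beta_j}{\sqrt{z^2-4}},
\]
so that $e^{\alpha_j}=A_j\lambda^{n-j}(1-\lambda^{-2})^{1/2}$.

\begin{prop}\label{p4}
These functions are well defined on $\Omega$, and $\alpha_j,\beta_j=O(\log^2N)$ there. The functions $f_j$ and $\tilde f_j$ are real on $\Omega\cap\R$ and vanish at infinity. Extended by reflection, they are analytic outside the small discs, apart from negligible jumps on segments of the lines $\im z=\pm\tau$.
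\end{prop}

\pf We begin with upper bounds. On compact sets $NU_{j/N}=NU_T+O(1)$, and by \eqref{Q} the functions $U_T$ are uniformly Lipschitz. Use \eqref{cauchy} with $p(z)=B(z+2\ii N^{-2})$, where $B$ is the polynomial of degree $j$ from proposition~\ref{p1}, and lower the path of integration by $2N^{-2}$. This shows that the bound of proposition~\ref{p1}(c) persists for the continuation of $\hat p_j$ from above to $\im z\ge-N^{-2}$, for bounded $z$ at distance at least $\eta/4$ from the ends of $I$. Consequently $A_j$, $\hat A_j$ and $\hat A_j'$ are $O(N^C)$ on bounded parts of $\Omega\cup\Lambda$.

Next we prove lower bounds. Since $r_{n,N}$ is bounded for a weight supported on $I$, equations \eqref{AA} and \eqref{wr} give $|\hat A_n\hat A_{n-1}|\ge c$ on $E$. Thus $|\hat A_j|\ge N^{-C}$ on $E$. Consider the harmonic function $-\im(A_j\hat A_j)$ on one of the rectangles that form $\Lambda$. On the bottom side it equals $|\hat A_j|^2$. On the top side it is at least $c\tau$, by \eqref{AA} and proposition~\ref{p3}(b). On the vertical sides it is $O(N^C)$, but seen from $\Omega$ these sides have harmonic measure $O(e^{-c\eta/\tau})$, which is negligible. Hence
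\[
-\im(A_j\hat A_j)\ge N^{-C}\qquad\text{on }\Lambda\cap\Omega .
\]
On $\Omega\setminus\Lambda$ the product $A_j\hat A_j$ is the Stieltjes transform of a probability measure on $I$. It has negative imaginary part for $\im z>0$, and modulus at least $N^{-C}$ on bounded sets.

It follows that $A_j\hat A_j\sqrt{z^2-4}$ avoids $(-\infty,0]$ on $\Omega$, and that $f_j$ and $\re\beta_j$ are $O(\log N)$. (Near infinity we use the maximum principle, which also gives $\beta_j(4\ii)=O(\log N)$.) Therefore
\[
|\beta_j'(z)|\le\min\big(N^C,\ C\log N/\operatorname{dist}(z,\partial\Omega)\big).
\]
Integration from $z$ to $4\ii$, along a path that leaves $\partial\Omega$ nontangentially, gives $\beta_j=O(\log^2N)$. The same bound follows for $\alpha_j$.

On $E\cap\Omega$ the first identity in \eqref{AA} gives $f_j=2\re\beta_j$, so $f_j$ and $\tilde f_j$ are real. On the rest of $\Omega\cap\R$ both $f_j$ and $\beta_j$ are real. Finally, by proposition~\ref{p3}(b) the jumps on the top sides of $\Lambda$ are analytic and negligible for $\tau/2\le\im z\le2\tau$. \qed

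By Cauchy's formula, outside the discs of twice the small radii we have
\begin{equation}\label{cf}
|f_j(z)|\le C\log^2N\sum_{y\in Z}\frac{\eta_y}{|z-y|},\qquad
|\tilde f_j(z)|\le C\log^2N\sum_{y\in Z}\frac{\tilde\eta_y}{|z-y|}.
\end{equation}
Here $\eta_y$ is the radius of the small disc at $y$, and $\tilde\eta_y=\eta_y$ except that $\tilde\eta_{\pm2}=\sqrt\eta$. In particular
\begin{equation}\label{small}
\alpha_j,\beta_j=O(\ep^{1/2})\qquad\text{at a fixed distance from }Z .
\end{equation}
At infinity, \eqref{AA} gives $f_n=s_{n,N}/z+O(z^{-2})$. Also $\tilde f_j=2\alpha_j(\infty)/z+O(z^{-2})$, and $e^{\alpha_j(\infty)}$ is the leading coefficient of $p_j$ times a factor independent of $j$. We arrive at the trace formulas
\begin{equation}\label{trace}
s_{n,N}=\oint\frac{dz}{2\pi\ii}\,f_n,\qquad
\log r_{n,N}=\oint\frac{dz}{2\pi\ii}\,(\tilde f_{n-1}-\tilde f_n),
\end{equation}
where the contour is a large circle. By \eqref{small}, $r_{n,N}\to1$. Up to a negligible error, the contour may be replaced by one circle around each point of $Z$.

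\subsection{The contribution of each zero}

\begin{prop}\label{p5}
Up to errors $O(\eta\log^5N)$, the point $y_l$ contributes
\[
-\ep\,\gamma_l^{-1}q(t_l)\cos(\phi_l+\theta_l)\qquad\text{and}\qquad-\ep\,\gamma_l^{-1}q(t_l)\cos\phi_l
\]
to the two integrals \eqref{trace}, and the other points of $Z$ contribute nothing.
\end{prop}

\pf Put $X=\frac12\sqrt{z^2-4}\,(\tilde f_n-\tilde f_{n-1})$.

\emph{Zeros of lower order.} We integrate over the circle of radius $\eta$. By proposition~\ref{p4} the result is $O(\eta\log^2N)$, except for the second integral at $\pm2$. There we use the circle of radius $\eta'=\eta\log^5N$, on which \eqref{cf} gives $f_j=o(1)$ and $X=o(1)$. Equation \eqref{wr} reads
\[
\lambda e^X-\lambda^{-1}e^{-X}=r_{n,N}^{-1/2}\,e^{-(f_n+f_{n-1})/2}\sqrt{z^2-4}.
\]
Since $\lambda=\pm1+O(\sqrt{\eta'})$, this forces $X=O(\sqrt{\eta'})$. Hence $\tilde f_{n-1}-\tilde f_n=O(1)$ on the circle, and the integral is $O(\eta')$.

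\emph{Zeros of order $2m$.} We drop the index $l$ and work in a fixed, sufficiently small disc $D$ centred at $y_*=y_l$. We continue $\lambda$ and $\sqrt{z^2-4}$ to $D$ from above. Define a conformal map $\chi$, real on $\R$ and with $\chi'(y_*)=\gamma$, and analytic functions $\zeta(z)$ and $t(z)$ by
\begin{equation}\label{chi}
\frac{(2\chi(z))^{2m+1}}{4m+2}=\pi\int_{y_*}^z\rho(y)\,dy,\qquad\zeta=\frac{\chi}{\ep},\qquad
t(z)=\frac x{\chi(z)}\int_{y_*}^z\frac{dy}{\sqrt{4-y^2}} .
\end{equation}
Then $t(y_*)=t_l$ and $g^0-NV/2=\ii\phi/2-\ii\Theta(\zeta;t(z))$.

Let $F_j$ be the continuation of $\ii\hat p_j/\sqrt{2\pi w}$ to $D$ from above. The row vector
\[
\mathbf e_j=\big(\sqrt{2\pi w}\,p_j-F_j,\ F_j\big)\,\Psi^0(\zeta;t(z))^{-1}
\]
is analytic in $D$. By the Plemelj formula and \eqref{sym}, its two entries are complex conjugates on $\R$. We claim that on the upper half of $\partial D$
\begin{equation}\label{match}
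(A_j,\ \ii\hat A_j)\,e^{(g-g^0+\ii\phi/2)\sigma_3}=\mathbf e_j\Big(\mathbf 1+\frac{\Psi_1(t(z))}{\zeta}+O(\ep^2)\Big).
\end{equation}
Indeed, the left-hand side equals $\mathbf e_j\hat\Psi$ when $z\in\Lambda$ and when $\zeta$ lies above $\Gamma$. On the remaining arcs it equals $\mathbf e_j\hat\Psi\left(\begin{smallmatrix}1&0\\e^{2\ii\Theta}&1\end{smallmatrix}\right)$, and there $\im\Theta\ge cN\im z\ge cN\tau$, so that $e^{2\ii\Theta}$ is negligible.

From \eqref{match}, \eqref{small} and proposition~\ref{p3}(c) we get
\[
\mathbf e_j=(1-\lambda^{-2})^{-1/2}\big(\lambda^{j-n}e^{\ii\phi/2},\ \ii\lambda^{n-j-1}e^{-\ii\phi/2}\big)+O(\ep^\nu)
\]
on the upper half of $\partial D$. The entries of the main term are also conjugate on $\R$. The estimate therefore holds on all of $\partial D$, and hence in $D$. In particular the ratio $\varrho_j=\mathbf e_{j2}/\mathbf e_{j1}$ is analytic in $D$, unimodular on $\R$, and satisfies
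\begin{equation}\label{ratio}
\varrho_n(y_*)=\ii e^{-\ii(\phi+\theta)}+O(\ep^\nu),\qquad\varrho_{n-1}(y_*)=\ii e^{-\ii(\phi-\theta)}+O(\ep^\nu).
\end{equation}
We now take logarithms in \eqref{match}. The factors containing $g-g^0$ and the diagonal entries of $\Psi_1$ cancel from $f_n$ and $X$, and we are left with
\begin{align*}
f_n&=\log\big(-\ii\,\mathbf e_{n1}\mathbf e_{n2}\sqrt{z^2-4}\big)+\frac{q(t(z))}{2\ii\zeta}\big(\varrho_n^{-1}-\varrho_n\big)+O(\ep^2),\\
2X&=\log\frac{\varrho_{n-1}}{\lambda^2\varrho_n}+\frac{q(t(z))}{2\ii\zeta}\big(\varrho_{n-1}+\varrho_{n-1}^{-1}-\varrho_n-\varrho_n^{-1}\big)+O(\ep^2).
\end{align*}
The arguments of both logarithms are close to $1$ throughout $D$. The resulting approximations to $f_n$ and to $\tilde f_{n-1}-\tilde f_n=-2X/\sqrt{z^2-4}$ are real on $\R$, so they remain valid on the lower half of $\partial D$. Their only singularity in $D$ is a simple pole at $y_*$. The residues follow from \eqref{ratio}, from $\zeta\sim\gamma(z-y_*)/\ep$ and from $\sqrt{y_*^2-4}=2\ii\sin\theta$. They are the stated values, up to $O(\ep^{1+\nu})$. \qed

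\subsection{Recurrence coefficients and the Painlev\'e~II hierarchy}

\begin{theo}\label{t1}
Let $V$ be any real analytic potential with a merging point of order $m$ at $T=T_c$. The following conditions are equivalent.

(i) There are $r_c>0$, $s_c\in\R$ and $x_0>0$ such that $r_{n,N}=r_c+O(\ep)$ and $s_{n,N}=s_c+O(\ep)$, uniformly for $|x|\le x_0$.

(ii) The model is admissible of order $m$.

\noindent When they hold we have, uniformly for bounded $x$,
\begin{align}
r_{n,N}&=r_c-\ep\sqrt{r_c}\sum_{l=1}^L\frac{q(t_l)}{\gamma_l}\cos\phi_l+O\big(\ep^{1+1/(4m)}\log^5N\big),\label{r}\\
s_{n,N}&=s_c-\ep\sum_{l=1}^L\frac{q(t_l)}{\gamma_l}\cos(\phi_l+\theta_l)+O\big(\ep^{1+1/(4m)}\log^5N\big),\label{s}
\end{align}
where $q$ is the Hastings--McLeod solution of \eqref{PII} and $t_l,\phi_l$ are given by \eqref{param}.
\end{theo}

\pf If (ii) holds, then \eqref{r} and \eqref{s} follow from \eqref{trace} and proposition~\ref{p5} on undoing the affine change of variable. They imply (i).

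Assume (i), and normalize so that $r_c=1$ and $s_c=0$. Fix $z$ with $\im z\ge3$. The ratios $\pi_n=P_n(z)/P_{n-1}(z)$ satisfy $\pi_{n+1}=z-s_{n,N}-r_{n,N}/\pi_n$ and $\im\pi_n\ge3$. In the range $|x|\le x_0$ they are therefore bounded after one step, and
\[
|\pi_{n+1}-\lambda|\le\tfrac13|\pi_n-\lambda|+O(\ep).
\]
Take $n_0=\lceil NT_c\rceil$ and $n=n_0+\lfloor x_0/(2\ep)\rfloor$. Summing, we get $\log|p_n/p_{n_0}|=k\log|\lambda|+O(1)$.

On the other hand, proposition~\ref{p1}(a) shows that the measures $p_n^2w\,dy$ are tight, so $|p_n\hat p_n|\ge c$ at $z$. Parts (a) and (c) of that proposition then give $\log|p_n(z)|=NU_T(z)+O(\log N)$, and similarly for $n_0$. Hence
\[
k\big(\log|\lambda|-u_T(z)\big)=O(\log N),\qquad k\asymp\ep^{-1}.
\]
By \eqref{GJ} we conclude that $G_J=\log|\lambda|$, that is, $J=[-2,2]$.

The function $\Delta=k(G_J-u_T)$ is nonnegative, it is superharmonic off $J$, and it satisfies
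\begin{equation}\label{Delta}
\Delta(3\ii)=O(\log N),\qquad\qquad\Delta\ge kG_J-N(V/2-U)\quad\text{on }\R .
\end{equation}
Suppose that $J^*$ has a point outside $J$. Then $\Delta\ge ck$ on a segment of length $1/N$ around that point. In the complement of $J$, this segment has harmonic measure at least $c/\log N$ at $3\ii$. Thus $\Delta(3\ii)\ge ck/\log N$, against \eqref{Delta}.

Suppose that $h$ vanishes to order at least $2m$ at an endpoint, say at $2$. Let $\delta=\ep\log^2N$. On $[2+\delta,2+2\delta]$ we have $N(V/2-U)=O(N\delta^{2m+3/2})=o(1)$, so $\Delta\ge ck\sqrt\delta$. In the $\lambda$ plane one sees that this segment has harmonic measure at least $c\sqrt\delta$. Thus $\Delta(3\ii)\ge c\log^2N$, again against \eqref{Delta}.

Finally, suppose that the largest order of an interior zero is $2m'>2m$. By what we have just proved, the model is admissible of order $m'$, so \eqref{r} and \eqref{s} hold for that order, with $\ep'=N^{-1/(2m'+1)}\gg\ep$. Choose $n=NT_c+O(1/\ep')$ so that $q(t_1)$ has a nonzero limit. Put $v_{2j}=r_{n+j,N}-1$ and $v_{2j+1}=s_{n+j,N}$. Then
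\[
\frac{v_j}{\ep'}=-\sum_{l=1}^L\frac{q(t_l)}{\gamma_l}\cos(\phi_l+j\theta_l)+o(1),\qquad0\le j<2L .
\]
By (i) the left-hand sides tend to zero. The $2L$ numbers $e^{\pm\ii\theta_l}$ are distinct, so their Vandermonde matrix is invertible, and every $q(t_l)$ tends to zero. This contradiction proves (ii). \qed

For $m=L=1$ the terms of order $\ep$ agree with those found in \cite{CKV}.

\section{Large $N$ expansions and symmetric solutions}

\subsection{The expansion to all orders}

\begin{theo}\label{t2}
Suppose that the model is admissible of order $m$ and that $y_1,\dots,y_L$ are the only zeros of $h$ on $J$. Then, uniformly for bounded $x$,
\[
r_{n,N}\sim r_c+\sum_{j\ge1}\mathfrak r_j(x,\phi)\,\ep^j,\qquad s_{n,N}\sim s_c+\sum_{j\ge1}\mathfrak s_j(x,\phi)\,\ep^j .
\]
Here $\mathfrak r_j$ and $\mathfrak s_j$ are trigonometric polynomials in $\phi=(\phi_1,\dots,\phi_L)$ whose coefficients are real analytic in $x\in\R$, and
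\begin{equation}\label{parity}
\mathfrak r_j(x,\pi-\phi_1,\dots,\pi-\phi_L)=(-1)^j\,\mathfrak r_j(x,\phi).
\end{equation}
\end{theo}

\pf The endpoint equations
\[
\oint\frac{dz}{2\pi\ii}\frac{V'(z)}{\sqrt{(z-a)(z-b)}}=0,\qquad\oint\frac{dz}{2\pi\ii}\frac{zV'(z)}{\sqrt{(z-a)(z-b)}}=2T
\]
have Jacobian $\frac14(b-a)h(a)h(b)\ne0$ at $T_c$. Hence they have a solution $a(T),b(T)$ analytic near $T_c$. The corresponding one-cut density $\tilde\rho_T$ has mass $T$ and is analytic in $T$, although it may be negative near the points $y_l$. Its function $\tilde g_T=\int\log(z-y)\tilde\rho_T(y)\,dy+\tilde\ell_T$ satisfies $2\re\tilde g_T=V$ on $[a,b]$.

The function $\partial_T\tilde g_T'$ changes sign across the cut, behaves like $1/z$ at infinity and has at most inverse square root singularities. It therefore equals $((z-a)(z-b))^{-1/2}$, and
\begin{equation}\label{phit}
\tilde\phi_l:=2\pi N\int_{y_l}^b\tilde\rho_T\,dy=\phi_l+\ep^{2m-1}x^2\,\Phi_l(T)
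\end{equation}
with $\Phi_l$ analytic.

Let $\mathbf Y$ solve the Riemann--Hilbert problem of Fokas, Its and Kitaev \cite{FIK}. Let $\mathbf S=\mathbf 1+\mathbf S_1/z+\mathbf S_2/z^2+\cdots$ be obtained from $e^{N\tilde\ell_T\sigma_3}\mathbf Ye^{-N\tilde g_T\sigma_3}$ by opening lenses between consecutive points among $a$, $b$ and the $y_l$. As in \cite{DKMVZ,KT},
\begin{equation}\label{rsS}
r_{n,N}=(\mathbf S_1)_{12}(\mathbf S_1)_{21},\qquad s_{n,N}=\frac{(\mathbf S_2)_{12}}{(\mathbf S_1)_{12}}-(\mathbf S_1)_{22}.
\end{equation}
The jump of $\mathbf S$ is $\ii\sigma_2$ on $(a,b)$ and $\left(\begin{smallmatrix}1&0\\e^{N(V-2\tilde g_T)}&1\end{smallmatrix}\right)$ on the lenses. Outside fixed discs around $a$, $b$ and the $y_l$, the jumps on the lenses and on $\R\setminus[a,b]$ are exponentially close to $\mathbf 1$. This is true at $T_c$ by hypothesis, and nearby by continuity. The outer parametrix is
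\[
\mathbf M=\exp\Big(\frac{\sigma_2}4\log\frac{z-b}{z-a}\Big).
\]
At $a$ and $b$ we use the Airy parametrices $\mathbf P$. On the boundaries of their discs, $\mathbf P\mathbf M^{-1}\sim\mathbf 1+\sum_j N^{-j}\boldsymbol\Delta_j$. The explicit formulas in \cite[section~3.5]{KT} show that $\boldsymbol\Delta_j$ is analytic in $T$, and that it is a combination of $\mathbf 1,\sigma_2$ for even $j$ and of $\sigma_1,\sigma_3$ for odd $j$.

Near $y_l$ we take $\chi$ and $\zeta$ as in \eqref{chi}, and we put
\[
\tilde t(z)=\frac{\pi x}{\chi(z)}\int_{y_l}^z\frac{\tilde\rho_T-\rho}{T-T_c}\,dy .
\]
This function is analytic in $(z,x,T)$, and in the upper half-disc $N(\tilde g_T-V/2)=\ii\tilde\phi_l/2-\ii\Theta(\zeta;\tilde t(z))$. Let the lenses follow $\chi^{-1}(\Gamma\cup\overline\Gamma)$, and let $\mathbf M_+$ be the continuation of $\mathbf M$ from above. Define $\mathbf P$ by
\begin{equation}\label{P}
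\mathbf P\mathbf M^{-1}=\mathbf M_+\,e^{\ii\tilde\phi_l\sigma_3/2}\,\hat\Psi(\zeta;\tilde t(z))\,e^{-\ii\tilde\phi_l\sigma_3/2}\,\mathbf M_+^{-1}.
\end{equation}
Since $\mathbf M_+^{-1}\mathbf M$ equals $\mathbf 1$ above the real axis and $-\ii\sigma_2$ below it, $\mathbf P$ has exactly the jumps of $\mathbf S$ in the disc.

Let $\mathbf R=\mathbf S\mathbf P^{-1}$ in the discs and $\mathbf R=\mathbf S\mathbf M^{-1}$ outside. We insert \eqref{Psias}, \eqref{phit}, $T=T_c+\ep^{2m}x$ and $1/N=\ep^{2m+1}$. The jumps of $\mathbf R$ on the circles then have uniform expansions $\mathbf 1+\sum_{j\ge1}\ep^j\mathbf J_j(z;x,\phi)$, whose coefficients are analytic in $x$ and are trigonometric polynomials in $\phi$. The other jumps are exponentially small. The Neumann series for $\mathbf R$ gives an expansion of the same type for $\mathbf R$ near infinity, and \eqref{rsS} gives the expansions in the statement.

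It remains to prove \eqref{parity}. Consider the formal substitution $(\ep,\phi_l)\mapsto(-\ep,\pi-\phi_l)$ at fixed $x$. It preserves $T$, $\tilde t$ and $\mathbf M$, changes the sign of $1/N$, and by \eqref{phit} sends $\tilde\phi_l$ to $\pi-\tilde\phi_l$. On the Airy circles it acts as conjugation by $\sigma_2$. It does so on the other circles too, because $\sigma_2$ commutes with $\mathbf M_+$ and \eqref{sym} gives $\sigma_2\Psi_j\sigma_2=(-1)^j\sigma_3\Psi_j\sigma_3$. The series for $\mathbf R$ is determined by that of its jumps, so the substitution conjugates the series for $\mathbf S=\mathbf R\mathbf M$ by $\sigma_2$. This leaves $(\mathbf S_1)_{12}(\mathbf S_1)_{21}$ unchanged. \qed

\subsection{Symmetric solutions for even potentials}

The two-cut merging models of order $m$ in \cite{AMM} have even polynomial potentials and are regular two-cut models for $T$ slightly below $T_c$. At $T_c$ their support is $[-2\sqrt{r_c},2\sqrt{r_c}]$, the origin is a merging point of order $m$, and $h$ does not vanish at the endpoints. The equation obtained there for $u=\mathfrak a_1$ is
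\begin{equation}\label{AMMeq}
2r_c\varphi_mR_m+xu=0,\qquad\varphi_m=\oint\frac{dz}{4\pi\ii}\,\frac{V'(z)\sqrt{z^2-4r_c}}{z^{2m+1}},
\end{equation}
where
\[
R_{j+1}=-r_cR_j''+2uS_j,\qquad2r_cS_j'=uR_j',\qquad R_0=-\frac u{2r_c},\qquad S_0=-\frac{u^2}{8r_c^2}.
\]
(The $u_x$ printed in $R_0$ in \cite{AMM} should be $u$, as the expression given there for $R_1$ shows.)

\begin{coro}
For a two-cut merging model of order $m$, the recurrence coefficient has an asymptotic expansion of the form \eqref{ansatz}, uniform for bounded $x$, if and only if $J^*=J$. In that case all the $\mathfrak a_j$ are real analytic on $\R$, and $\mathfrak a_1$ is the following solution of \eqref{AMMeq}:
\begin{equation}\label{a1}
\mathfrak a_1(x)=\frac{\sqrt{r_c}}\gamma\,q\Big(\frac x{2\gamma\sqrt{r_c}}\Big),\qquad(2\gamma)^{2m+1}=-\frac{\varphi_m}{\sqrt{r_c}} .
\end{equation}
\end{coro}

\pf The origin is the only zero of $h$ on $J$. Indeed, at another interior zero the density $\rho_T\le\rho$ would vanish for $T$ slightly below $T_c$, while being positive at nearby points on both sides. This is impossible in a regular two-cut model with an even potential.

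If $J^*\ne J$, theorem~\ref{t1} excludes \eqref{ansatz}. If $J^*=J$, theorem~\ref{t2} applies with $L=1$, $\theta_1=\pi/2$ and $\phi_1=\pi n$. By \eqref{parity} we obtain \eqref{ansatz} with $\mathfrak a_j(x)=\mathfrak r_j(x,\pi)$, and \eqref{r} gives $\mathfrak a_1$.

Write $h=h_0z^{2m}+\cdots$, so that $h_0\sqrt{r_c}=\gamma(2\gamma)^{2m}$. Since $V'=h\sqrt{z^2-4r_c}+O(1/z)$, we have $\varphi_m=-2r_ch_0$, which is the second formula in \eqref{a1}. Finally, \eqref{rec} gives by induction
\[
R_j=-\frac{\mathcal R_j}{\sqrt{r_c}\,(2\gamma)^{2j+1}},\qquad S_j=-\frac{\mathcal S_j}{4r_c(2\gamma)^{2j+2}},
\]
so that \eqref{PII} becomes \eqref{AMMeq}. \qed

\subsection{The sextic model and other examples}

Every nonzero polynomial $h\ge0$ defines a model with $J^*=[-2,2]$, if we take for $V'$ the polynomial part of $h(z)\sqrt{z^2-4}$. For $h=y^4$ we get $V=y^6/6-y^4/2-y^2$, with $T_c=2$ and $m=2$. With $x=N^{-1/5}(n-2N)$, theorems~\ref{t1} and~\ref{t2} give
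\[
r_{n,N}=1-(-1)^n\,2^{4/5}q(2^{-1/5}x)\,N^{-1/5}+O(N^{-2/5}),
\]
where $q''''-10q^2q''-10qq'^2+6q^5+tq=0$.

The next three models all have a merging of order $1$ at the origin, and they show that the behaviour of $r_{n,N}$ is not determined there. For $h=y^2(y^2-1)^2$, the points $\pm1$ add to \eqref{r} an oscillation of period three in $n$, of the same order $N^{-1/3}$. For $h=y^2(y^2-1)^4$ and for $h=y^2(y^2-4)^2$, the estimate $r_{n,N}=1+O(N^{-1/3})$ is false. In contrast, $h=y^4(y^2-4)^2$ is admissible of order $2$, and \eqref{r} holds although both edges are singular.

\section{The correlation kernel at a merging of cuts}

Unlike the recurrence coefficients, the limiting kernel depends on the rest of the spectrum only through the scale of $t$. We return to locally H\"older potentials, and we first identify this scale.

\begin{prop}\label{p6}
Let $y_*$ be a merging point. In a disc around $y_*$ the functions $G^\pm$ are continuous and vanish on $\R$, and $u_T\to G^\pm$ uniformly as $T\to T_c\pm0$. In particular the normal derivatives
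\[
\kappa_\pm(y)=\lim_{\delta\downarrow0}\frac{G^\pm(y+\ii\delta)}\delta
\]
are real analytic and positive near $y_*$.
\end{prop}

\pf For $T<T_c$ we have $0\le G^+\le G^-\le u_T$, and the continuous function $u_T$ vanishes on $J_T$. Since $\mu(J\setminus J_T)\le T_c-T$, the sets $J_T$ with $T<T_c$ cover almost every point near $y_*$. Thus $G^\pm$ are bounded harmonic functions in a half-disc with zero boundary values almost everywhere on the diameter. They extend by odd reflection. They are positive off $\R$ by \eqref{sandwich}, so $\kappa_\pm>0$ by Hopf's lemma.

On the diameter itself $G^+=0$, because $u_T=0$ on $J$ for $T>T_c$. Also $G^-=0$ there, because $G^-$ is a decreasing limit of subharmonic functions and so equals the limit of its area means. The uniform convergence follows from Dini's theorem. \qed

If $V$ is real analytic, \eqref{GJ} shows that $\kappa_+=\kappa_-$ is $\pi$ times the density of the equilibrium probability measure of the set $J$.

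\begin{theo}\label{t3}
Let $V$ be locally H\"older continuous, and let $y_*$ be a merging point of order $m$ in the sense of definition~\ref{d1}. Suppose that $x\to x_\infty\in\R$ in \eqref{dsl}. Then
\[
\frac\ep\gamma\,K_{n,N}\Big(y_*+\frac{\ep\xi}\gamma,\ y_*+\frac{\ep\xi'}\gamma\Big)\longrightarrow\mathbb K_m(\xi,\xi';t),\qquad t=\frac{\kappa_\pm(y_*)\,x_\infty}\gamma,
\]
uniformly for $\xi,\xi'$ in compact subsets of $\R$, where $\pm$ is the sign of $x_\infty$.
\end{theo}

\pf We normalize so that $y_*=0$ and $\gamma=1$. Passing to subsequences, we may assume that $k$ has a constant sign, and we write $G,\kappa$ for the corresponding $G^\pm,\kappa_\pm$. Put $W=NU+kG$. By \eqref{tangent} and proposition~\ref{p6}, for some $\delta_1>0$,
\begin{equation}\label{W}
NU_T\le W\quad\text{on }\C,\qquad W\le NU_T+o(\ep^{-1})\quad\text{for }|z|\le\delta_1 .
\end{equation}
Let $\mathsf g$ be analytic off $\R$ with $\re\mathsf g=W$. By the Cauchy--Riemann equations we can fix the constants so that, for $|\xi|<\delta_1/\ep$,
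\[
\mathsf g(\ep\xi\pm\ii0)=\frac N2V(\ep\xi)\mp\ii\Theta_N(\xi),\qquad
\Theta_N(\xi)=\int_0^\xi\big(\pi N\ep\,\rho(\ep\xi')+x\,\kappa(\ep\xi')\big)\,d\xi' .
\]
By definition~\ref{d1}, $\Theta_N'\to\Theta'$ locally uniformly, where $\Theta=\Theta(\cdot\,;t)$. The rescaled kernel is the reproducing kernel of
\[
\mathcal P_N=\big\{f(\xi)=\ep^{1/2}p(\ep\xi)\,w(\ep\xi)^{1/2}:\ \deg p<n\big\}\subset L^2(\R).
\]
We show that $\mathcal P_N$ converges to $\mathcal H(\Theta)$.

\emph{Step 1. A bounded sequence $f_N\in\mathcal P_N$ is locally bounded and equicontinuous, and its weak limits belong to $\mathcal H(\Theta)$.}

Let $p$ be the polynomial corresponding to $f_N$, and let $F_N(\zeta)=\ep^{1/2}p(\ep\zeta)e^{-\mathsf g(\ep\zeta)}$. By proposition~\ref{p1}(a) and \eqref{W}, $F_N=O(N^C)$ off $\R$. Its boundary values for $|\xi|<\delta_1/\ep$ are $f_Ne^{\pm\ii\Theta_N}$. Hence, for a large fixed $A$, the functions $(\zeta\pm\ii)^{-A}F_N$ are bounded in $H^2_\pm$. If $f_N\to f$ weakly, it follows that $(\xi\pm\ii)^{-A}fe^{\pm\ii\Theta}\in H^2_\pm$. The first factor is outer and $f\in L^2$, so $f\in\mathcal H(\Theta)$.

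Next fix $R$ and put
\[
\mathsf h_N(\zeta)=\frac1\pi\int_{-R}^R\log(\zeta-\xi)\,\Theta_N'(\xi)\,d\xi\mp\ii\Theta_N(R),\qquad\pm\im\zeta>0 .
\]
On $(-R,R)$ both boundary values of $F_Ne^{\mathsf h_N}$ equal $f_Ne^{\re\mathsf h_N}$. This function is therefore analytic for $|\zeta|<R$. It is $O(|\im\zeta|^{-1/2})$ by the $H^2$ bounds, and hence locally bounded by the mean value property. The functions $\re\mathsf h_N$ are bounded and equicontinuous, and the claim follows.

\emph{Step 2. Every $f\in\mathcal H(\Theta)$ is the $L^2$ limit of a sequence of elements of $\mathcal P_N$.}

By proposition~\ref{p2}(b), $\Pi(\Theta(\cdot\,;t-\sigma))\to\Pi(\Theta)$ strongly as $\sigma\downarrow0$. It thus suffices to approximate $f\in\mathcal H(\Theta(\cdot\,;t-\sigma))$ for a fixed $\sigma>0$.

Let $\tilde\Theta_N=\Theta_N-\sigma\xi$ for $|\xi|\le2\delta/\ep$, and extend it continuously to $\R$ with derivative $(2\xi)^{2m}$. If $\delta<\min(\delta_1/2,1/4)$ is small enough, proposition~\ref{p2}(b) applies and $f_N=\Pi(\tilde\Theta_N)f\to f$. Let $F_N^\pm\in H^2_\pm$ have boundary values $e^{\pm\ii\tilde\Theta_N}f_N$, and define
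\[
\Phi(z)=\ep^{-1/2}F_N^\pm(z/\ep)\exp\Big(\mathsf g(z)+\frac\sigma\ep(\pm\ii z-z^2)\Big),\qquad\pm\im z>0 .
\]
On $(-2\delta,2\delta)$ both boundary values of $\Phi$ equal $\ep^{-1/2}f_N(y/\ep)\,w^{-1/2}e^{-\sigma y^2/\ep}$. Hence $\Phi$ is analytic for $|z|<2\delta$. In this disc $|\im z|+\re (z^2)\ge|z|^2$, so \eqref{W} gives
\[
|\Phi(z)|\le C|\im z|^{-1/2}e^{NU_T(z)-c/\ep},\qquad\delta/4\le|z|<2\delta .
\]
Let $B$ be the polynomial of proposition~\ref{p1}(b). Choose $\delta'\in[\delta/2,\delta]$ so that the circle $|z|=\delta'$ stays at distance $3N^{-2}$ from the $n$ zeros of $B$. Taking means over discs of radius $N^{-2}$, we see that $\Phi/B$ is negligible on this circle. The interpolating polynomial
\[
p(y)=\oint_{|z|=\delta'}\frac{dz}{2\pi\ii}\,\frac{\Phi(z)}{B(z)}\,\frac{B(z)-B(y)}{z-y}
\]
has degree less than $n$, and
\[
p(y)-\Phi(y)\mathbf 1_{|y|<\delta'}=-B(y)\oint_{|z|=\delta'}\frac{dz}{2\pi\ii}\,\frac{\Phi(z)}{B(z)(z-y)} .
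\]
Now $|B|\sqrt w\le N^C$ on $\R$, and $y\mapsto\oint|dz|/|z-y|$ is bounded in $L^2(\R)$. The right-hand side therefore has negligible norm in $L^2(w\,dy)$. Thus the element of $\mathcal P_N$ defined by $p$ differs negligibly from $f_Ne^{-\sigma\ep\xi^2}\mathbf 1_{|\xi|<\delta'/\ep}$, which tends to $f$.

\emph{Step 3. Convergence of the kernels.}

Let $\xi_N'\to\xi'$, and let $\mathsf k_N\in\mathcal P_N$ be the reproducing kernel at $\xi_N'$. By step~1 the evaluation functionals are locally uniformly bounded, so $\mathsf k_N$ is bounded in $L^2$. Again by step~1, every subsequence has a further subsequence that converges weakly and locally uniformly to some $\mathsf k\in\mathcal H(\Theta)$.

Given $f\in\mathcal H(\Theta)$, take $f_N\in\mathcal P_N$ with $f_N\to f$ in $L^2$. By step~1 the convergence is also locally uniform. Then
\[
\langle f,\mathsf k\rangle=\lim\langle f_N,\mathsf k_N\rangle=\lim f_N(\xi_N')=f(\xi').
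\]
By proposition~\ref{p2}(a), $\mathsf k=\mathbb K_m(\cdot,\xi';t)$, and the theorem follows. \qed

\section{Concluding remarks}

We have shown that the Painlev\'e~II hierarchy describes a merging of cuts in two ways. The limiting kernel is determined by the order of the zero of the density, for any H\"older potential and whatever the number of cuts or of other singular points. The recurrence coefficients feel all the singular points. For real analytic potentials they follow the Hastings--McLeod solution whenever they stay within $O(\ep)$ of constants, and this happens exactly for admissible models.

Some questions remain open. We do not expect the error exponent in theorem~\ref{t1} to be optimal, and we have not computed the next terms when zeros of lower order are present. We have not derived the quasi-periodic expansions that should replace \eqref{r} and \eqref{s} when several cuts survive at $T_c$. Finally, theorem~\ref{t3} suggests that \eqref{r} and \eqref{s} may hold, with an error $o(\ep)$, under much less smoothness than analyticity.

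\end{document}
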